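\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cb}{c_2}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title{Subgraph complementation and minimum rank:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\cb(G)$ be the least number of cliques whose edge sets add up, modulo 2, to the edge set of a graph $G$. Buchanan, Purcell, and Rombach proved that $\cb(G)$ is either the minimum rank of $G$ over $\F_2$ or one more, that the second case requires the minimum rank to be even, and that this case has three further descriptions. We give a short proof of their theorem from first principles. It rests on a rule for removing one clique at a time from a symmetric matrix so that the rank drops and the diagonal stays nonzero. No normal form for symmetric matrices is used, and the conditions in the theorem reduce to a single inequality between two integers. Their results on tricliques and forests follow in a few lines.
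\end{abstract}

\section{Introduction}

A {\em subgraph complementation} exchanges the edges and the non-edges of a graph within a chosen set of vertices. Every graph $G$ can be built from the edgeless graph by such operations, and the fewest that suffice is the {\em subgraph complementation number} $\cb(G)$. The operation comes from work of Kami\'nski, Lozin, and Milani\v{c} on clique-width~\cite{klm}. The number $\cb(G)$ is also known as the {\em Boolean dimension} of $G$~\cite{pst}.

Apart from the diagonal, a subgraph complementation adds a matrix of rank at most 1 over $\F_2$ to the adjacency matrix. Hence $\cb(G)$ is at least the {\em minimum rank} $\mr(G,\F_2)$, the least rank that can be reached by altering the diagonal of the adjacency matrix. The main theorem of Buchanan, Purcell, and Rombach~\cite[Corollary~4.7 and Theorem~4.12]{bpr} states that
\[
\mr(G,\F_2)\leq \cb(G)\leq \mr(G,\F_2)+1,
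\]
with equality on the left when $\mr(G,\F_2)$ is odd, and characterizes equality on the right in terms of matrices, of optimal complementations, and of components. The characterization has since been applied to inversions of tournaments~\cite{bjmo}. We reprove the whole statement as Theorem~\ref{thm:main}.

The proof in~\cite{bpr} quotes a normal form for symmetric matrices over $\F_2$ from~\cite{fl}. It then determines which of the two types of normal form occurs, converts the second type into cliques by a case analysis, and establishes the characterizations in three separate theorems. Pouzet, Si Kaddour, and Thatte~\cite{pst} derive the displayed inequalities from the same classification, which goes back to Albert~\cite{albert}.

The underlying difficulty is that symmetric Gaussian elimination over $\F_2$ stalls when it reaches a nonzero matrix with zero diagonal. There are two classical remedies. The usual proof of the normal form continues with a second kind of elimination, which splits off $2\times 2$ blocks, and afterwards removes these blocks by further changes of basis. Lempel~\cite{lempel} (see also~\cite{hc}) begins instead with a factorization $A=XX^T$ that has too many columns. He shortens it repeatedly by finding a dependent set of columns, padding it to even size, translating it, and cancelling two equal columns.

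Our point is that the elimination need not stall. The bad pivots lie in two proper subspaces, so a good pivot always exists, and nothing has to be repaired or shortened afterwards. With this in hand, we express $\mr(G,\F_2)$ and $\cb(G)$ in terms of the same two integers and read off the theorem.

The statements of our two lemmas are due to Albert and Lempel; what we offer is the proof. The elimination step is Wedderburn's rank reduction~\cite{wedderburn}. The closest relatives of our pivot rule that we know of are the criterion of Baker et al.~\cite{baker}, by which the all-ones vector is the only obstruction to extending a binary orthonormal sequence, and the more delicate choice of a safe vertex in a pressing sequence~\cite{hp,cd}, where only coordinate vectors may serve as pivots. The parity argument at the end of Lemma~\ref{lem:even} is an algebraic form of~\cite[Lemma~4.9]{bpr}. None of these results is assumed below.

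Section~\ref{sec:def} translates the problem into matrices. Section~\ref{sec:general} contains the proof of the main theorem. In Sections~\ref{sec:tri} and~\ref{sec:forests}, we recover the results of~\cite{bpr} on tricliques and on forests.

\section{Definitions and notation}\label{sec:def}

Throughout, $G=(V,E)$ is a finite simple graph, called {\em nonempty} if $E\neq\emptyset$. Vectors and matrices are indexed by $V$, and all arithmetic with them is over $\F_2$. A matrix {\em fits} $G$ if it agrees with the adjacency matrix $A(G)$ off the diagonal, and $\mr(G,\F_2)$ is the least rank of such a matrix. We regard the diagonal of a matrix as a column vector.

A {\em system} for $G$ is a list of subsets of $V$ such that two distinct vertices are adjacent exactly when an odd number of the sets contain both. A {\em minimum} system is one with the fewest sets, and this number is $\cb(G)$. A system is {\em even} if each vertex lies in an even number of its sets. Two copies of a set cancel, so allowing repeated sets changes none of the minima that we consider.

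We call a matrix of the form $uu^T$ a {\em square}; its diagonal is $u$. Given sets with incidence vectors $u_1,\dots,u_m$, let
\[
S=u_1u_1^T+\dots+u_mu_m^T .
\]
The $(v,w)$ entry of $S$ counts, modulo 2, the sets containing both $v$ and $w$. Therefore the sets form a system for $G$ if and only if $S$ fits $G$, and they form an even system for $G$ if and only if $S=A(G)$. The diagonal of $S$ is $u_1+\dots+u_m$. Each column of $S$ is a linear combination of the $u_i$, so
\begin{equation}\label{eq:span}
\rank(S)\leq \dim\spn\{u_1,\dots,u_m\}\leq m .
\end{equation}

\section{Minimum rank}

\subsection{General graphs}\label{sec:general}

We treat matrices with nonzero diagonal first, and then adjacency matrices.

\begin{lemma}\label{lem:pivot}
A symmetric matrix $A$ with diagonal $d\neq 0$ is a sum of at most $\rank(A)$ squares.
\end{lemma}

\begin{proof}
We use induction on the rank. If $A=dd^T$, we are done. Otherwise, the kernels of $d^T$ and of $A+dd^T$ are proper subspaces of $\F_2^V$. No vector space is the union of two proper subspaces, so some $x$ lies in neither kernel. Writing $u=Ax$, this means that
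\[
d^Tx=1 \qquad\text{and}\qquad u\neq d .
\]
The symmetric matrix $B=A+uu^T$ thus has diagonal $d+u\neq0$. Since $B=(I+ux^T)A$, we have $\ker A\subseteq\ker B$. The off-diagonal terms of $x^TAx$ cancel in pairs, so $u^Tx=x^TAx=d^Tx=1$. Hence $Ax=u\neq 0$, whereas $Bx=u+u=0$. It follows that $\rank(B)<\rank(A)$, and the inductive hypothesis for $B$ gives the result for $A=B+uu^T$.
\end{proof}

\begin{lemma}\label{lem:even}
Let $G$ be nonempty, and let $a=\rank(A(G))$. Then a smallest even system for $G$ has $a+1$ sets, and $a$ is even.
\end{lemma}

\begin{proof}
Let $u$ be a nonzero column of $A=A(G)$. The matrix $A+uu^T$ has diagonal $u$, and its columns lie in the column space of $A$. By Lemma~\ref{lem:pivot}, it is a sum of at most $a$ squares, so $A$ is a sum of at most $a+1$. Conversely, if $A=\sum_1^m u_iu_i^T$, then $\sum_1^m u_i=0$, and~\eqref{eq:span} gives $a\leq m-1$. The least possible $m$ is therefore $a+1$. If this $m$ were even, then $\sum_1^m u_i=0$ would give
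\[
\sum_{i=1}^m (u_i+u_m)(u_i+u_m)^T=A+m\,u_mu_m^T=A .
\]
The last square on the left is zero, contrary to the minimality of $m$.
\end{proof}

These two lemmas yield the main theorem at once.

\begin{thm}\label{thm:main}{\rm \cite{bpr}}
Every graph $G$ satisfies
\[
\mr(G,\F_2)\leq\cb(G)\leq\mr(G,\F_2)+1,
\]
and $\cb(G)=\mr(G,\F_2)$ if $\mr(G,\F_2)$ is odd. For nonempty $G$, the following conditions are equivalent:
\begin{enumerate}[i.]
\item $\cb(G)\neq\mr(G,\F_2)$;
\item $\cb(G)=\mr(G,\F_2)+1$;
\item $A(G)$ has smaller rank than every other matrix which fits $G$;
\item some minimum system for $G$ is even;
\item $\cb(G')=\mr(G',\F_2)+1$ for each nonempty component $G'$ of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
Both parameters vanish if $G$ has no edges, so let $G$ be nonempty. Let $a=\rank(A(G))$, and let $b$ be the least rank of any other matrix which fits $G$, that is, of one with nonzero diagonal. A smallest even system has $a+1$ sets, by Lemma~\ref{lem:even}. A smallest system which is not even has $b$ sets, by Lemma~\ref{lem:pivot} and~\eqref{eq:span}. Thus
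\begin{equation}\label{eq:ab}
\mr(G,\F_2)=\min\{a,b\}
\qquad\text{and}\qquad
\cb(G)=\min\{a+1,b\}.
\end{equation}
If $b\leq a$, both parameters equal $b$. If $a<b$, then $\mr(G,\F_2)=a$, which is even, and $\cb(G)=a+1$. This proves the first assertion. Moreover, each of conditions {\em i.}--{\em iv.} says precisely that $a+1\leq b$.

The matrices which fit $G$ are the direct sums of matrices which fit its components, and rank is additive over direct sums. So {\em iii.} holds for $G$ if and only if it holds for every component. It always holds for a single vertex, and for a nonempty component it is equivalent to {\em ii.} Hence {\em iii.} is equivalent to {\em v.}
\end{proof}

In~\cite{bpr}, condition {\em v.} is worded for all components. Isolated vertices must be understood to be excluded, as one sees by adding a vertex to an example from that paper.

\begin{ex}
For $K_{3,3}$ we have $a=2$. Consider a matrix which fits $K_{3,3}$ and has diagonal entry 1 at a vertex $v$. If all three diagonal entries in the partite set of $v$ are 1, then the matrix contains $I_3$. If not, then $v$, a vertex of the same partite set with diagonal entry 0, and any vertex of the other partite set give the nonsingular submatrix
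\[
\begin{pmatrix}1&0&1\\0&0&1\\1&1&*\end{pmatrix}.
\]
So $b\geq3$, and~\eqref{eq:ab} gives $\mr(K_{3,3},\F_2)=2$ and $\cb(K_{3,3})=3$. Adding an isolated vertex changes neither value, although $\cb(K_1)=\mr(K_1,\F_2)=0$.
\end{ex}

\subsection{Tripartite subgraph complementation}\label{sec:tri}

A {\em triclique} is a complete tripartite graph on a subset of $V$, with empty partite sets allowed. Let $t_2(G)$ be the least number of tricliques whose edge sets add up to $E$ modulo 2. As observed in~\cite{bpr}, the adjacency matrices of tricliques are exactly the matrices
\[
x\wedge y=xy^T+yx^T .
\]
Indeed, the entry $x_vy_w+y_vx_w$ is 1 exactly when the pairs $(x_v,y_v)$ and $(x_w,y_w)$ are nonzero and distinct, so the three nonzero pairs label the partite sets. We can now recover~\cite[Theorem~4.14]{bpr}.

\begin{cor}
Every graph $G$ satisfies $2t_2(G)=\rank(A(G))$. Consequently,
\[
\mr(G,\F_2)=\min\{\cb(G),2t_2(G)\}.
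\]
\end{cor}

\begin{proof}
We may assume that $G$ is nonempty. Let $a=\rank(A(G))$. Each matrix $x\wedge y$ has rank at most 2, so $a\leq 2t_2(G)$. For the converse, Lemma~\ref{lem:even} shows that $a$ is even and that $A(G)$ is the sum of the squares of $a+1$ vectors whose sum is zero. The classical identity
\[
xx^T+yy^T+zz^T=(x+y+z)(x+y+z)^T+(x+y)\wedge(x+z),
\]
which is checked by expanding, replaces three of these vectors by their sum at the cost of one triclique. After $a/2$ replacements, the one remaining vector is zero. Thus $t_2(G)\leq a/2$. The second statement follows from~\eqref{eq:ab}.
\end{proof}

\subsection{Forests}\label{sec:forests}

In~\cite{bpr}, the two parameters are shown to agree on forests by building a system from a specially chosen path cover. By~\eqref{eq:ab}, a single leaf is enough.

\begin{cor}\label{cor:leaf}
If $G$ has a vertex of degree 1, then $\cb(G)=\mr(G,\F_2)$. The same equality holds for every forest.
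\end{cor}

\begin{proof}
The column $u$ of $A(G)$ at a vertex of degree 1 has a single nonzero entry. Hence $A(G)+uu^T$ fits $G$ and has nonzero diagonal. Its columns lie in the column space of $A(G)$, so $b\leq a$ in~\eqref{eq:ab}. A forest either has a vertex of degree 1 or has no edges.
\end{proof}

Let $p(G)$ be the least number of vertex-disjoint induced paths covering $V$. For every tree $T$ and every field $\F$, the least rank of a symmetric matrix over $\F$ whose nonzero off-diagonal entries are exactly at the edges of $T$ is $|V(T)|-p(T)$~\cite{cdhmp}. Both quantities are additive over components. Together with this result, which is also quoted in~\cite{bpr}, Corollary~\ref{cor:leaf} gives the formula $\cb(F)=|V(F)|-p(F)$ of~\cite[Theorem~4.16]{bpr} for every forest $F$.

\end{document}
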